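# A Short Smoothed Analysis of 2-Opt for the Euclidean TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 2-opt heuristic for the Euclidean Travelling Salesperson Problem (TSP) can take exponentially many steps, but its expected running time is polynomial once the points are perturbed by Gaussian noise. The best bounds in this model are due to Manthey & van Rhijn, whose analysis rests on conditional angle distributions and estimates for Bessel functions. We give a short, self-contained proof of their bounds in every dimension $d\ge2$. It uses one anti-concentration estimate, which comes from the fact that a generic ellipse meets a quadric in at most four points. The proof also gives slightly more. In the plane, the factor $n^{4+1/3}$ drops to $n^{4+\delta}$ for every fixed $\delta>0$, and for noise of constant strength we save a factor $n$ in every dimension.

**Keywords:** Travelling Salesperson Problem, 2-opt, smoothed analysis

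## 1 Introduction

The Euclidean Travelling Salesperson Problem asks for a shortest tour through $n$ points in $\mathbb R^d$. It is NP-hard [9], and is often attacked by local search. The 2-opt heuristic repeatedly exchanges two edges of the current tour for two others, for as long as this produces a shorter tour.

Englert, Röglin & Vöcking [2] showed that 2-opt can need exponentially many steps, even in the plane. They also gave a smoothed analysis, in which the points are drawn from adversarial but bounded densities. For Gaussian noise of standard deviation $\sigma$, their bound is polynomial in $n$ and $\sigma^{-d}$ when $d$ is fixed. Manthey & Veenstra [8] (see also the full version with Künnemann [6]) obtained a bound polynomial in $n$, $d$ and $1/\sigma$ for $d\ge4$. Manthey & van Rhijn [7] improved on both. With $D=\Theta(1+\sigma\sqrt{n\log n})$ and $\sigma\le1$, their main result bounds the expected number of steps by
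$$
O\big(dD^2n^{4+1/3}/\sigma^2\big)\ \text{ for } d\ge2,
\qquad
O\big(\sqrt d\,D^2n^{4}/\sigma^2\big)\ \text{ for } d\ge3. \tag{1}
$$
Their argument conditions on edge lengths and bounds the densities of the remaining angles. This takes lower bounds on Bessel functions that are uniform in the order, an auxiliary random experiment, and case distinctions on the relative sizes of the lengths.

We prove (1) without these tools. Let $D_0=1+\sigma\sqrt{\ln n}=O(D)$. For every fixed integer $k\ge2$, Theorems 11 and 13 give the bounds
$$
O\big(\sqrt d\,D_0^2n^{4+2/k}/\sigma^2\big)\ \text{ for } d\ge2,
\qquad
O\big(\sqrt d\,D_0^2n^{4}/\sigma^2\big)\ \text{ for } d\ge3.
$$
Taking $k=6$ yields (1).

There are two simplifications. First, we condition only on whole points, never on lengths or angles. One estimate for a single Gaussian point then covers every configuration that we need. Second, we count steps by grouping the 2-changes of small improvement into clusters. In the plane, this removes the need to estimate the most delicate configurations, the linked pairs on five points.

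Several ingredients are borrowed. Bounding the running time through the least possible improvement is standard [1]. Linked pairs and their types are due to Englert et al. [2], who also used longer linked sequences for the general TSP [3]. Differences of distances to two fixed points are central in [2, 6, 7], and the distance of a Gaussian point from a line is used in [6]. The random ellipse in the proof of Theorem 3 is Kane's device [5] for bounding the Gaussian surface area of polynomial threshold functions.

Section 2 sets up the model and proves the one-point estimate, which Section 3 applies to a single 2-change. Section 4 treats linked 2-changes and proves the bound for $d\ge2$. Section 5 sharpens it for $d\ge3$.

## 2 Preliminaries

### 2.1 Travelling Salesperson Problem

A *tour* is a Hamiltonian cycle on $n\ge4$ points of $\mathbb R^d$, where $d\ge2$. Its length is the sum of the Euclidean lengths of its edges. A *2-change* replaces two disjoint tour edges $\{v,a\},\{z,b\}$ by $\{v,b\},\{z,a\}$ so that the result is a strictly shorter tour. We write $T$ for the maximum number of consecutive 2-changes, over all initial tours and all choices of steps.

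### 2.2 Smoothed Analysis

A *Gaussian point* is a random vector with distribution $\mathcal N(\mu,\sigma^2I_d)$ for some $\mu\in\mathbb R^d$. Our instance consists of $n$ independent Gaussian points, whose means an adversary picks in $[-1,1]^d$. We want to bound $\mathbb E(T)$.

We use the same letter for a vertex and its random position. Almost surely no three points are collinear, and we assume this throughout. Constants hidden in $O(\cdot)$ never depend on $n$, $d$, $\sigma$ or the means.

### 2.3 Basic Results

We need two routine facts about Gaussian points.

**Lemma 1.** *For $s\ge1$, the diameter of the instance exceeds $4s\sqrt d\,D_0$ with probability at most $4e^{-s^2}$.*

*Proof.* Each perturbation $g\sim\mathcal N(0,\sigma^2I_d)$ satisfies $\mathbb E\exp(\|g\|^2/(4d\sigma^2))=(1-\frac1{2d})^{-d/2}\le\sqrt2$. By Markov's inequality and a union bound, all $n$ perturbations have norm at most $2s\sigma\sqrt{d\ln n}$, except with probability at most $\sqrt2\,n^{1-s^2}\le4e^{-s^2}$. Any two means are at distance at most $2\sqrt d$, so the claim follows. ∎

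**Lemma 2.** *Let $h$ be the distance of a Gaussian point from a fixed line, and let $U=\sigma\sqrt d/h$. For $0<q<d-1$,*
$$
\mathbb E(U^q)\le c_q:=3^q\,\frac{d-1}{d-1-q}.
$$

*Proof.* Let $j=d-1\ge d/2$. Projecting along the line shows that $h$ is the norm of a Gaussian vector in $\mathbb R^j$, whose density is at most $(2\pi\sigma^2)^{-j/2}$. A ball of radius $r$ in $\mathbb R^j$ has volume $\pi^{j/2}r^j/\Gamma(j/2+1)\le(2\pi er^2/j)^{j/2}$. Hence $\mathbb P(h\le r)\le(3r/(\sigma\sqrt d))^j$, that is, $\mathbb P(U/3\ge t)\le t^{-j}$. It follows that $\mathbb E((U/3)^q)\le1+\int_1^\infty t^{-j/q}\,\mathrm dt=j/(j-q)$. ∎

We use the lemma only for a fixed $q<1$, or for $d\ge3$ and $q\le5/3$. In both cases $c_q$ is bounded independently of $d$.

### 2.4 Limiting the Adversary

Fix distinct $a,b\in\mathbb R^d$, and put $R=\|a-b\|$ and $\eta(x)=\|x-a\|-\|x-b\|$. For $x\notin\{a,b\}$, let $\theta_x$ be the angle between $x-a$ and $x-b$. The gradient of $\eta$ is the difference of the unit vectors in these two directions. This and the law of cosines give
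$$
\|\nabla\eta(x)\|^2=2-2\cos\theta_x=\frac{R^2-\eta(x)^2}{\|x-a\|\,\|x-b\|}. \tag{2}
$$
The next theorem limits how strongly the adversary can concentrate $\eta(z)$ by choosing the mean of $z$.

**Theorem 3.** *Let $v$ be a fixed point off the line through $a$ and $b$, and let $w=\sqrt{R^2-\eta(v)^2}$. For every Gaussian point $z$ and all $\epsilon,M>0$,*
$$
\mathbb P\big(|\eta(z)-\eta(v)|\le\epsilon,\ \|z-a\|\le M,\ \|z-b\|\le M\big)\le\frac{4\epsilon M}{\sigma w}.
$$

*Proof.* Let $\varphi(t)=(R^2-t^2)^{-1/2}$ if $|t|<R$ and $|t-\eta(v)|\le\epsilon$, and let $\varphi(t)=0$ otherwise. Put
$$
J=\mathbb E\big(\varphi(\eta(z))\,\|\nabla\eta(z)\|\big).
$$
By (2), the variable in this expectation is almost surely at least $1/M$ on the event in the statement. So it suffices to show $J\le4\epsilon/(\sigma w)$.

Let $\mu$ be the mean of $z$, and let $g,g'\sim\mathcal N(0,\sigma^2I_d)$ be independent. Consider the random ellipse
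$$
z_u=\mu+g\cos u+g'\sin u,\qquad u\in[0,2\pi).
$$
Let $f(u)=\eta(z_u)$, and let $N(t)$ be the number of solutions of $f(u)=t$.

For fixed $t\in(-R,R)$ we have $N(t)\le4$ almost surely. Indeed, $\eta(x)=t$ implies that $x$ is a zero of
$$
F(x)=\big(\|x-a\|^2-\|x-b\|^2-t^2\big)^2-4t^2\|x-b\|^2.
$$
This polynomial has degree at most two, and it is nonzero because $F(b)=(R^2-t^2)^2$. So almost surely $F(z_0)\ne0$. In that case $F(z_u)$ is a nonzero trigonometric polynomial in $u$ of degree at most two, which has at most four zeros.

For fixed $u$, the point $z_u$ is distributed as $z$. Its velocity $-g\sin u+g'\cos u$ has distribution $\mathcal N(0,\sigma^2I_d)$ and is independent of $z_u$. Given $z_u$, the derivative $f'(u)$ is therefore a centred normal variable with standard deviation $\sigma\|\nabla\eta(z_u)\|$. Hence $\mathbb E(\varphi(f(u))\,|f'(u)|)=\sqrt{2/\pi}\,\sigma J$. We integrate over $u$ and substitute $t=f(u)$, counting multiplicities, which is valid as $f$ is Lipschitz [4, Section 3.3]:
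$$
\sqrt{8\pi}\,\sigma J=\mathbb E\int_0^{2\pi}\varphi(f(u))\,|f'(u)|\,\mathrm du
=\int\varphi(t)\,\mathbb E(N(t))\,\mathrm dt\le4\int\varphi(t)\,\mathrm dt.
$$
Thus $\sigma J\le\int\varphi$.

It remains to show $\int\varphi\le4\epsilon/w$. Write $\eta(v)=R\cos\psi_0$ with $\psi_0\in(0,\pi)$, so that $w=R\sin\psi_0$. Substituting $t=R\cos\psi$ shows that $\int\varphi$ is the measure of the set of $\psi\in(0,\pi)$ with $R|\cos\psi-\cos\psi_0|\le\epsilon$. The sine is concave and nonnegative on $[0,\pi]$, so
$$
R|\cos\psi-\cos\psi_0|=R\,\Big|\int_{\psi_0}^{\psi}\sin u\,\mathrm du\Big|\ge\frac w2\,|\psi-\psi_0|.
$$
The set therefore has measure at most $4\epsilon/w$. ∎

## 3 Analysis of Single 2-Changes

A *quadrilateral* $Q=(v,a,z,b)$ is a 4-cycle in the complete graph on the $n$ vertices, and its four edges are its *sides*. Any of its vertices may be listed first. A 2-change swaps two opposite sides of a quadrilateral for the other two. With $\eta$ as above, it improves the tour by
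$$
\Delta(Q)=|\eta(z)-\eta(v)|.
$$
Given $\epsilon,M>0$, we call $Q$ *small* if $\Delta(Q)\le\epsilon$ and all its sides have length at most $M$. Our estimates depend on $\epsilon$ and $M$ only through
$$
\tau=\frac{\epsilon M}{\sqrt d\,\sigma^2}.
$$

Once $v$ is specified, let $h_{ab}$ be the distance of $a$ from the line through $v$ and $b$, and let $U_{ab}=\sigma\sqrt d/h_{ab}$. By Lemma 2,
$$
\mathbb E(U_{ab}^q\mid\text{all points except }a)\le c_q\qquad\text{for }0<q<d-1. \tag{3}
$$
We call an exponent $p$ *admissible* if $0<p\le1$ and $p<d-1$.

**Lemma 4.** *For $Q=(v,a,z,b)$ and admissible $p$,*
$$
\mathbb P(Q\text{ is small}\mid v,a,b)\le(4\tau)^p\,(U_{ab}U_{ba})^{p/2}.
$$

*Proof.* By (2) and the inequality $2-2\cos\theta\ge\sin^2\theta$,
$$
w^2\ge\|v-a\|\sin\theta_v\cdot\|v-b\|\sin\theta_v=h_{ab}h_{ba}.
$$
So Theorem 3 bounds the probability by $4\tau\sqrt{U_{ab}U_{ba}}$. Now use $\min\{1,x\}\le x^p$. ∎

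**Lemma 5.** *For every vertex $v$ of a quadrilateral $Q$ and admissible $p$, we have $\mathbb P(Q\text{ is small}\mid v)\le c_p(4\tau)^p$.*

*Proof.* Combine Lemma 4 with $(U_{ab}U_{ba})^{p/2}\le\frac12(U_{ab}^p+U_{ba}^p)$ and (3). ∎

## 4 Linked 2-Changes

Two quadrilaterals are *linked* if they have a common side. A linked pair has *type 0* if it has exactly two common vertices, and *type 1* if it has exactly three. We call a collection of quadrilaterals small if all its members are small.

The links define a graph on the small quadrilaterals, and we call its connected components *clusters*. The *edges* of a cluster are the sides of its members. Distinct clusters have no edge in common, so there are at most $n^2$ clusters. The *load* of the instance is the largest number of edges that any tour shares with any single cluster (zero if there are no clusters). We first show that 2-opt is fast when the load is bounded.

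**Lemma 6.** *If the diameter is at most $M$ and the load is at most $m$, then $T\le(2m)!\,(n^2+5nM/\epsilon)$.*

*Proof.* Consider any run of 2-opt. Call a step small if its quadrilateral is small, and large otherwise. Every tour has length at most $nM$, and a large step gains more than $\epsilon$. So the number $\ell$ of large steps is at most $nM/\epsilon$.

For each cluster $C$, cut the run into *phases* at the large steps that add or remove an edge of $C$. A step involves four edges, so all clusters together have at most $n^2+4\ell$ phases.

During a phase of $C$, the set $S$ of tour edges that belong to $C$ is altered only by the small steps whose quadrilateral lies in $C$. Each such step strictly shortens $S$ and preserves the degree of every vertex in $S$. Every edge set with these degrees arises by pairing up the same list of at most $2m$ endpoints, so there are at most $(2m)!$ of them. The phase thus contains at most $(2m)!$ small steps from $C$. In total, the run has at most $\ell+(2m)!\,(n^2+4\ell)$ steps. ∎

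**Lemma 7.** *Let $\gamma\ge1$ and $m\in\mathbb N$ be constants. Suppose that for all $s\ge1$, the load exceeds $m$ with probability $O(s^{-10})$ whenever $\tau=n^{-\gamma}s^{-6}$. Then $\mathbb E(T)=O(B)$, where $B=\sqrt d\,D_0^2n^{\gamma+1}/\sigma^2$.*

*Proof.* Given $s\ge1$, let $M=4s\sqrt d\,D_0$ and choose $\epsilon$ such that $\tau=n^{-\gamma}s^{-6}$. Then
$$
\frac{nM}{\epsilon}=\frac{nM^2}{\tau\sqrt d\,\sigma^2}=16s^8B,
$$
and also $n^2\le B$. Lemmas 1 and 6 give $\mathbb P(T>81\,(2m)!\,s^8B)=O(s^{-10})$. In other words, $T/(81\,(2m)!\,B)$ exceeds $\lambda\ge1$ with probability $O(\lambda^{-5/4})$. This tail is integrable. ∎

To bound the load, we exclude two configurations.

### 4.1 Type 0

**Lemma 8.** *For admissible $p$, a given pair of type 0 is small with probability at most $c_p^2(4\tau)^{2p}$.*

*Proof.* Write the pair as $(v,a,z,b)$ and $(v,a,z',b')$, with six distinct vertices. Given $v,a,b,b'$, the two quadrilaterals are small independently of each other. By Lemma 4 and the AM–GM inequality, the probability is at most
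$$
(4\tau)^{2p}\,\mathbb E\big((U_{ab}U_{ba}U_{ab'}U_{b'a})^{p/2}\big)
\le\frac{(4\tau)^{2p}}2\Big(\mathbb E\big(U_{ab}^pU_{b'a}^p\big)+\mathbb E\big(U_{ab'}^pU_{ba}^p\big)\Big).
$$
In the first expectation on the right, integrate out $b'$ and then $a$. In the second, integrate out $b$ and then $a$. By (3), each is at most $c_p^2$. ∎

### 4.2 Cacti

A *$k$-cactus* is a sequence of quadrilaterals $Q_1,\dots,Q_k$ in which each $Q_i$ with $i\ge2$ has exactly one vertex in $Q_1\cup\dots\cup Q_{i-1}$. It has $3k+1$ vertices, so for fixed $k$ there are $O(n^{3k+1})$ such sequences.

**Lemma 9.** *For admissible $p$, a given $k$-cactus is small with probability at most $c_p^k(4\tau)^{kp}$.*

*Proof.* Reveal the points of $Q_1,\dots,Q_k$ in this order. When we reach $Q_i$, at most one of its points is known, so Lemma 5 applies. ∎

**Lemma 10.** *If there is no small pair of type 0 and no small $k$-cactus, then the load is at most $9k^2$.*

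*Proof.* Fix a cluster $C$, and let $W$ be the vertex set of a longest cactus made of members of $C$. Then $|W|\le3k-2$. No member of $C$ has exactly one vertex in $W$, since it would extend the cactus.

As type 0 is excluded, linked members of $C$ share at least three vertices. So the number of vertices that a member has in $W$ changes by at most one along a link. This number is four for the members of the cactus, and it is never one. Since $C$ is connected, it is at least two for every member.

Hence each edge of $C$ either touches $W$, or lies opposite an edge $e\subseteq W$ in some small quadrilateral. A tour has at most $2|W|$ edges of the first kind. For fixed $e$, the sides opposite $e$ in small quadrilaterals intersect pairwise, because two disjoint ones would give a small pair of type 0. A tour has no triangle and no vertex of degree three, so it contains at most two of them. Altogether, a tour contains at most $2|W|+2\binom{|W|}2\le9k^2$ edges of $C$. ∎

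This gives the bound for all dimensions.

**Theorem 11.** *Fix an integer $k\ge2$. For all $d\ge2$, we have $\mathbb E(T)=O\big(\sqrt d\,D_0^2n^{4+2/k}/\sigma^2\big)$.*

*Proof.* Let $\gamma=3+2/k$ and $p=(3k+1)/(3k+2)$. Then $p$ is admissible and $p\ge5/6$. For $\tau=n^{-\gamma}s^{-6}$ with $s\ge1$, we get $\tau^p\le n^{-3-1/k}s^{-5}$. There are $O(n^6)$ pairs of type 0. By Lemmas 8–10 and a union bound, the load exceeds $9k^2$ with probability
$$
O\big(n^6\tau^{2p}+n^{3k+1}\tau^{kp}\big)=O(s^{-10}).
$$
Now apply Lemma 7. ∎

## 5 Sharpening the Bound for $d\ge3$

For $d\ge3$ the exponent $p=1$ is admissible, and (3) holds with $q=5/3$. The latter lets us exclude pairs of type 1 directly, so we do not need cacti.

**Lemma 12.** *For $d\ge3$, a given pair of type 1 is small with probability at most $c_{5/3}(4\tau)^{5/3}$.*

*Proof.* Given the three common points, the two quadrilaterals are small independently, say with conditional probabilities $X$ and $X'$. Label the first as $(v,a,z,b)$, where $z$ is its unshared vertex. Lemma 4 with $p=5/6$ gives
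$$
X^2\le(4\tau)^{5/3}(U_{ab}U_{ba})^{5/6}\le(4\tau)^{5/3}\cdot\tfrac12\big(U_{ab}^{5/3}+U_{ba}^{5/3}\big).
$$
By (3), $\mathbb E(X^2)\le c_{5/3}(4\tau)^{5/3}$. The same holds for $X'$, and the Cauchy–Schwarz inequality bounds $\mathbb E(XX')$ as claimed. ∎

**Theorem 13.** *For all $d\ge3$, we have $\mathbb E(T)=O\big(\sqrt d\,D_0^2n^4/\sigma^2\big)$.*

*Proof.* Let $\tau=n^{-3}s^{-6}$ with $s\ge1$. By Lemma 8 with $p=1$ and Lemma 12, a small pair of type 0 or 1 exists with probability
$$
O\big(n^6\tau^2+n^5\tau^{5/3}\big)=O(s^{-10}).
$$
If there is none, then all members of a cluster have the same four vertices, so the load is at most six. Apply Lemma 7 with $\gamma=3$. ∎

## 6 Discussion

Table 1 compares the direct analyses of the Gaussian model.

| | Manthey & Veenstra [6, 8] | Manthey & van Rhijn [7] | Theorems 11 and 13 |
|---|---|---|---|
| $d=2$ | – | $D^2n^{4+1/3}/\sigma^2$ | $D_0^2n^{4+\delta}/\sigma^2$ |
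| $d=3$ | – | $D^2n^4/\sigma^2$ | $D_0^2n^4/\sigma^2$ |
| $d\ge4$ | $\sqrt d\,D^4n^4/\sigma^4$ | $\sqrt d\,D^2n^4/\sigma^2$ | $\sqrt d\,D_0^2n^4/\sigma^2$ |

*Table 1: Bounds on $\mathbb E(T)$ up to constant factors. Here $D=\Theta(1+\sigma\sqrt{n\log n})$, $D_0=1+\sigma\sqrt{\ln n}$, and $\delta>0$ is any constant.*

For constant $\sigma$, replacing $D$ by $D_0$ saves a factor $n$. We have not optimized constants, and the one in Theorem 11 grows quickly with $k$.

Brevity is not our only reason to avoid pairs of type 1 in the plane. Section 4.2.2 of the arXiv version of [7] treats linked pairs on five points that share two edges. For fixed $n$ and $d=2$, it bounds the probability that such a pair has total improvement at most $\epsilon$ by $O(\epsilon^{3/2}/\sigma^3)$. This estimate does not hold uniformly in $\sigma$.

To see this, let $a,b$ have mean $(0,0)$, let $z_1,z_2,z_3$ have mean $(1,0)$, and let $\sigma\to0$. With probability $\Omega(\sigma)$, all five perturbations have norm at most $\sigma$ and $b-a$ makes an angle of at most $\sigma$ with $(1,0)$. Then $R\le2\sigma$, and each $z_i$ lies within $O(\sigma)$ of the line through $a$ and $b$, with $\eta(z_i)>0$ and $\theta_{z_i}=O(R\sigma)$. By (2), $R-\eta(z_i)=O(\sigma^3)$. Number the points so that $\eta(z_1)>\eta(z_2)>\eta(z_3)$. The 2-changes on $(z_1,a,z_2,b)$ and $(z_2,a,z_3,b)$ then form such a pair, with total improvement $O(\sigma^3)$. The estimate would allow this only with probability $O(\sigma^{3/2})$. Theorem 11 does not use that estimate, and it confirms the planar bound stated in [7].

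Clusters allow more than two 2-changes to be considered at once. We leave open whether they can bring the exponent of $n$ below four while keeping the factor $\sigma^{-2}$.
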